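\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\tr}{\mathrm{T}}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Pic}{Pic}

\title[Common tangents to two hypersurfaces]{Common tangents to two hypersurfaces\\ in a family of lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix an irreducible family of lines covering $\P^n$, $n\geq 3$, and a general hypersurface of degree $d$. Which hypersurfaces of degree $d$ are tangent to the same lines of the family? For quadrics and the transversals to two skew lines in $\P^3$, Megyesi, Sottile, and Theobald showed by computer that they form $12$ plane conics. We answer the question for every family, dimension, and degree. The hypersurfaces form one orbit of the group fixing each line of the family, except in four explicit cases, which have $12$, $6$, $2$, and $2$ orbits.

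For two lines and two quadrics we also remove the assumption of general position, and we extend the theorem to $(k{-}1)$-planes meeting $k$ linear subspaces.
\end{abstract}

\maketitle

\section*{Introduction}

In~\cite{MST}, Megyesi, Sottile, and Theobald asked when infinitely many lines in $\P^3$ meet two given skew lines and touch two given quadrics. Their main theorem fixes the lines and a general first quadric, and finds that the possible second quadrics sweep out $12$ plane conics in $\P^9$. The proof is a Gr\"obner basis computation. We solve the same problem with the transversals replaced by any family of lines covering $\P^n$, and with the quadrics replaced by hypersurfaces of any degree.

We work over $\C$, with $n\geq3$. A \emph{covering family} is an irreducible closed subvariety $Y$ of the Grassmannian of lines in $\P^n$ whose members cover $\P^n$. A line is \emph{tangent} to a hypersurface $S=\{f=0\}$ if the restriction of $f$ to the line has a multiple root or is zero. As in~\cite{MST}, the tangent lines in $Y$ form the \emph{envelope} of $S$, and we discard hypersurfaces whose envelope is all of $Y$. A \emph{companion} of $S$ is a hypersurface of the same degree, with arbitrary singularities, whose envelope shares an irreducible component with that of $S$. When $Y$ is a surface, this says that infinitely many lines of $Y$ are tangent to both.

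Let $G_Y$ be the group of projective transformations that map each line of $Y$ to itself. It acts on the companions of $S$. A \emph{star} is the family of all lines through a point. A \emph{linear congruence} is a family of lines in $\P^3$ that is an irreducible quadric surface in Pl\"ucker space. It consists of the transversals to two skew lines if this quadric is smooth, and it is called \emph{parabolic} if the quadric is a cone.

\begin{thm}\label{thm:main}
Let $Y$ be a covering family of lines in $\P^n$ and let $S$ be a general hypersurface of degree $d\geq2$. The companions of $S$ form exactly $N$ orbits of $G_Y$, where $N=1$ unless $d=2$ and one of the following holds.
\begin{enumerate}
\item[(a)] $Y$ consists of the transversals to two skew lines in $\P^3$. Then $N=12$.
\item[(b)] $Y$ is a parabolic linear congruence in $\P^3$. Then $N=6$.
\item[(c)] $Y$ lies in a nondegenerate linear complex in $\P^3$ and is not a linear congruence. Then $N=2$.
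\item[(d)] $n\geq4$ and $Y$ consists of the transversals to a line and a disjoint $\P^{n-2}$. Then $N=2$.
\end{enumerate}
If $Y$ is not a star, then either $G_Y$ is trivial, or the closure of each of these orbits is a rational normal curve of degree $d$.
\end{thm}

Case (a) is the theorem of~\cite{MST}. No other family or degree produces as many components. For example, for the same two lines and a general surface of degree $d\geq3$, the $12$ conics are replaced by a single rational normal curve. The family $Y$ is not assumed to be smooth or in general position.

In the setting of~\cite{MST} we can also drop the assumption that the quadric is general. Identify the transversals to skew lines $\ell_1,\ell_2$ with $\ell_1\times\ell_2$, so that the envelope of a quadric is a curve of bidegree $(2,2)$. For an irreducible curve $C\subset\ell_1\times\ell_2$, let $\calQ(C)\subset\P^9$ be the closure of the set of quadrics whose envelope is a curve containing $C$.

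\begin{thm}\label{thm:all}
Let $Q$ be any quadric not tangent to all transversals to $\ell_1$ and $\ell_2$. The closure of its set of companions is the union of the varieties $\calQ(C)$, as $C$ runs over the components of its envelope. Up to interchanging $\ell_1$ and $\ell_2$, these are as follows.
\begin{enumerate}
\item If $C$ has bidegree $(2,2)$, then $\calQ(C)$ consists of $12$, $7$, or $3$ smooth conics, according as $C$ is smooth, nodal, or cuspidal.
\item If $C$ has bidegree $(2,1)$, then $\calQ(C)$ consists of a Veronese surface and two rational normal surface scrolls of degree $4$.
\item If $C$ has bidegree $(1,1)$, then $\calQ(C)$ consists of two four-dimensional cones, of degrees $8$ and $6$.
\item If $C$ has bidegree $(1,0)$, then $\calQ(C)$ consists of a $\P^6$ and a six-dimensional cone of degree $4$.
\end{enumerate}
\end{thm}

The proofs use no computer. For Theorem~\ref{thm:main}, we differentiate the map sending a hypersurface to its envelope. The image of the differential depends only on the envelope, and it determines the variety of contact points in its $d$-th Veronese embedding. This use of the differential is modeled on proofs of generic Torelli theorems such as~\cite{Donagi}. The contact variety is a complete intersection, which lets us recover its embedding in $\P^n$. The exception is the elliptic quartic curve, and it occurs exactly in cases (a) and (b).

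Work following~\cite{MST} classified degenerate configurations of a line and three spheres~\cite{MS} and of four spheres~\cite{BGLP2}, and studied quadrics tangent along conics to a common quadric~\cite{BGLP1}; see the survey~\cite{ST}. When $Y$ is a star in $\P^3$, our problem is that of recovering a surface from its outline. That case of Theorem~\ref{thm:main} is known through work of Moishezon~\cite{Mo}, d'Almeida~\cite{dA}, and Forsyth~\cite{Fo}, and it extends to general projections of singular surfaces~\cite{Ku,GLSV}. We follow d'Almeida in recovering first the contact variety and then the hypersurface. The equation of an envelope is the restriction to $Y$ of the Hurwitz form~\cite{St} of the hypersurface.

Section~\ref{se:families} describes the group $G_Y$, and Section~\ref{se:tangent} studies envelopes and contact varieties. Section~\ref{se:proof} proves Theorem~\ref{thm:main} except in cases (a) and (b), which are treated in Section~\ref{se:linear} along with Theorem~\ref{thm:all}. Section~\ref{se:planes} concerns $(k{-}1)$-planes meeting $k$ subspaces, where the conics become Veronese varieties. Theorem~\ref{thm:planes} counts these, and also shows that there are finitely many orbits for every hypersurface whose envelope is reduced and irreducible. Outside the setting of Theorem~\ref{thm:all}, we do not count the orbits for special hypersurfaces.

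\section{Families of lines}\label{se:families}

Write $\P^n=\P(V)$ and regard a line as a two-dimensional subspace $x\subset V$, with annihilator $x^\perp\subset V^*$. Let $\calA$ be the algebra of endomorphisms $A$ of $V$ with $Ax\subset x$ for all $x\in Y$. Then $G_Y=\calA^\times/\C^*$.

\begin{lemma}\label{le:group}
Suppose that $Y$ is not a star and $\calA\neq\C$. Then $\calA=\C\oplus\C A$ with $A^2=A$ or $A^2=0$, and $Y$ is the closure of the set of lines $\langle p,Ap\rangle$. The closure of the $G_Y$-orbit of a general hypersurface of degree $d$ is a rational normal curve of degree $d$.
\end{lemma}

\begin{proof}
Let $A\in\calA$ be non-scalar. If $p$ is not an eigenvector, the only line of $Y$ through $p$ is $\langle p,Ap\rangle$, and it contains $A^2p$. Hence the minimal polynomial of $A$ is quadratic, and we may arrange that $A^2=A$ or $A^2=0$. No $A-\lambda$ has rank one, as $Y$ is not a star. So the eigenvectors form a set of codimension at least two in $\P^n$. Any $A'\in\calA$ satisfies $A'p=\alpha(p)p+\beta(p)Ap$ with $\alpha,\beta$ regular off this set, and therefore constant.

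Finally, write $f(sp+tAp)=\sum_j s^{d-j}t^jf_j(p)$. The forms $f_0,\dotsc,f_d$ are linearly independent when $f$ is a power of a general linear form, and hence for general $f$.
\end{proof}

If $A^2=A$, then $Y$ consists of the transversals to the two eigenspaces. For $n=3$ the two cases of the lemma are exactly the two kinds of linear congruence~\cite[\S3.2]{PW}. Recall also that a nondegenerate linear complex in $\P^3$ is the set of lines with $\omega x=x^\perp$, for a skew-symmetric isomorphism $\omega\colon V\to V^*$.

From now on we replace $Y$ by a projective resolution of singularities, and still write $x\subset V$ for the line given by a point $x\in Y$. Let $\calU\subset V\otimes\calO_Y$ be the tautological bundle. The Pl\"ucker class $h=c_1(\calU^*)$ is base point free and big, and $\calU^*\cong\calU(h)$. Put
\[
 P=\{(x,p)\in Y\times\P^n : p\in x\},\qquad \pi\colon P\to Y,\qquad \sigma\colon P\to\P^n .
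\]
The map $\sigma$ is surjective, so $\dim Y\geq n-1\geq2$. We write $\xi$ for the hyperplane class of $\P^n$ and for its pullbacks.

\section{Lines of a family tangent to a hypersurface}\label{se:tangent}

For a form $f$ of degree $d$, the discriminant
\[
 F_f(x)=\Disc(f|_x)
\]
is a section of $\calO_Y(d(d-1)h)$. Its zero scheme $X$ is the envelope of $S=\{f=0\}$. Let
\[
 Z=\{(x,p)\in P : df_p|_x=0\},\qquad W=\sigma(Z).
\]
Then $\pi(Z)=X$ as sets. We call $W$, with its reduced structure, the \emph{contact variety}.

\begin{lemma}\label{le:general}
Let $f$ be general. Then $Z$ is smooth and irreducible, and $X$ is reduced and irreducible. If $\dim Y\geq n$, then $W=S$. If $\dim Y=n-1$, then $W$ is the scheme-theoretic complete intersection of $S$ with a hypersurface of degree $e\geq d-1$. When moreover $n=3$ and $d=2$, we have $e=\deg Y$.
\end{lemma}

\begin{proof}
As $f$ varies, the sections $df_p|_x$ generate the bundle $\calU^*((d-1)\xi)$ on $P$. So the triples $(f,x,p)$ with $df_p|_x=0$ form a vector bundle $\calZ$ over $P$, and $Z$ is smooth of codimension two for general $f$. By Bertini's theorem, $\widetilde S=\sigma^{-1}(S)$ is smooth and irreducible. On $\widetilde S$ the covector $df_p|_x$ kills $p$, so $Z$ is a divisor on $\widetilde S$ of class $(d-2)\xi+h$. This class is nef and big, because $\widetilde S\to Y$ is surjective and generically finite. Kawamata--Viehweg vanishing~\cite[Theorem~4.3.1]{La} gives $H^1(\calO_{\widetilde S}(-Z))=0$, so $Z$ is connected. Thus $Z$ and $X$ are irreducible.

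The map $(f,x)\mapsto f|_x$ is a surjection of vector bundles over $Y$, and the discriminant is reduced. Hence the divisor $\{(f,x):F_f(x)=0\}$ is reduced, and so is its general fiber $X$.

If $\dim Y\geq n$, the lines of $Y$ through a point $p\in S$ form a closed subset of $\P^{n-1}$ of positive dimension. One of them lies in the tangent hyperplane, so $W=S$.

Let $\dim Y=n-1$. At a general point $(f,x,p)$ of $\calZ$, the fiber $\sigma^{-1}(p)$ consists of finitely many distinct lines, and $df_p$ is a general element of $x^\perp$. So $(x,p)$ is the only point of $Z$ over $p$, and $Z\to W$ is birational. By the projection formula, the class of $W$ in $\Pic S$ is the restriction of $\sigma_*((d-2)\xi+h)=e\xi$, where
\[
 e=(d-2)\,\xi^n+\xi^{n-1}h
\]
is computed on $P$. Both intersection numbers are positive, since $\sigma$ is generically finite and the members of $|h|$ cover $P$. Thus $e\geq d-1$. As $S$ is projectively normal, $W$ is cut out on $S$ by a form of degree $e$. For $n=3$, the relation $\xi^2=\xi h-c_2(\calU)$ gives $\xi^2h=\deg Y$.
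\end{proof}

Fix a general $f$ and put $F=F_f$. By Lemma~\ref{le:general}, the companions of $S$ are defined by the forms $g$ with $F_g=F$. Let $g$ be any such form, and let $X^\circ$ be the smooth locus of $X$.

A smooth point of the discriminant hypersurface is a form with a unique singular point, and the tangent hyperplane there consists of the forms vanishing at that point~\cite[Chapter~1, Theorem~1.5]{GKZ}. For $x\in X^\circ$, the chain rule shows that $g|_x$ is such a smooth point. Hence, after choosing a basis of $x$, there is a non-zero vector $p_g(x)\in x$, which is the multiple root of $g|_x$, such that
\begin{equation}\label{eq:diff}
 \frac{d}{ds}F_{g+su}(x)\Big|_{s=0}\ =\ u(p_g(x))\qquad\text{for all forms $u$ of degree $d$.}
\end{equation}
This defines a morphism $p_g\colon X^\circ\to\P^n$. Let $W_g$ be the closure of its image, so that $W_f=W$.

We will use the following \emph{division principle}. Let $\nu$ be a map between vector bundles of equal rank on $Y$ whose determinant has divisor $X$, and let $\kappa$ be another bundle map. If $\operatorname{im}\kappa_x\subset\operatorname{im}\nu_x$ for all $x\in X^\circ$, then $\nu^{-1}\kappa$ is regular on $Y$. Indeed, $\operatorname{adj}(\nu)\kappa$ vanishes on the reduced divisor $X$. Likewise, if $\ker\nu_x\subset\ker\kappa_x$ for all $x\in X^\circ$, then $\kappa\nu^{-1}$ is regular.

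\begin{lemma}\label{le:vanish}
Suppose that $F_g=F$.
\begin{enumerate}
\item If $d\geq3$ and $s\in H^0(Y,\calU^*(h))$ satisfies $s_x(p_g(x))=0$ on $X^\circ$, then $s=0$.
\item If $d\geq3$ or $Y$ is not a star, then $W_g$ lies in no hyperplane.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The section $s$ corresponds to a section $v$ of $\calU(2h)$, with $v_x$ spanning $\ker s_x$ wherever $s_x\neq0$. Then $dg_{v_x}|_x$ is a section of $\calU^*(2(d-1)h)$ vanishing on $X$. Dividing by $F$ gives a section of $\calU(-mh)\subset V\otimes\calO_Y(-mh)$, where $m=(d-1)(d-2)-1>0$. Such a section is zero. For $x\notin X$ the form $g|_x$ has no multiple root, so $v_x=0$.

(2) Let $l\neq0$ be a linear form vanishing on $W_g$. If $d\geq3$, its product with a non-zero section of $\calO_Y(h)$ contradicts (1). If $d=2$, regard $g$ as a map $\nu\colon\calU\to\calU^*$. By the division principle, $\nu^{-1}(l)$ is a non-zero section of $\calU\subset V\otimes\calO_Y$. It is a constant vector lying on every line, so $Y$ is a star.
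\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{se:proof}

Throughout this section $f$ is general, and $g$ is an arbitrary form with $F_g=F_f$.

\subsection{Recovering the contact variety}
Let $v_d$ denote the $d$-th Veronese embedding of $\P^n$.

\begin{prop}\label{pr:veronese}
There is an isomorphism $\psi\colon W\to W_g$ with $\psi\circ p_f=p_g$ which is induced by a linear isomorphism between the spans of $v_d(W)$ and $v_d(W_g)$.
\end{prop}

\begin{proof}
Apply generic smoothness to the polynomial map $u\mapsto F_u$, from the vector space of forms to the closure of its image. Since $f$ is general, $F$ is a smooth point of this closure, and the differential maps onto the tangent space at $F$ at \emph{every} point of the fiber. So the differentials at $f$ and at $g$ have the same image. This image is a linear system on $Y$. By~\eqref{eq:diff}, the map it defines on $X^\circ$ agrees, up to linear identifications of the spans, both with $v_d\circ p_f$ and with $v_d\circ p_g$. Now take the closures of the images.
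\end{proof}

\begin{prop}\label{pr:linear}
If $d=2$, assume that $Y$ is neither a star nor a linear congruence. Then $\psi$ is the restriction of some $M\in GL(V)$.
\end{prop}

For smooth curves this is close to the theorem of Ciliberto and Lazarsfeld~\cite{CL} that a complete intersection in $\P^3$ of degree greater than $4$ has only one embedding of that degree. Our curves can be singular, so we give a proof. It uses Castelnuovo's method, as they do, and the vector bundle method of~\cite{La2}.

\begin{proof}
Put $\xi'=\psi^*\xi$, so that $d(\xi'-\xi)=0$ in $\Pic W$. The complete intersection $W$ is linearly normal, and neither $W$ nor $W_g$ lies in a hyperplane. It therefore suffices to show that $\xi'=\xi$.

Suppose that $\dim W\geq2$. Then $W$ is an ample divisor in $\P^n$ or in $S$, and the Lefschetz hyperplane theorem~\cite[Theorem~3.1.17]{La} gives $H^1(W,\Z/d)=0$. Hence $\Pic W$ has no $d$-torsion.

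Otherwise $W\subset\P^3$ is an integral complete intersection curve of type $(d,e)$ with $e\geq d-1$. If $d=2$ then $e=\deg Y\geq3$, since a covering surface of degree one is a star and one of degree two is a linear congruence. Assume that $\xi'\neq\xi$. Their degrees are equal, so
\begin{equation}\label{eq:nosection}
 H^0(W,\xi-\xi')=H^0(W,\xi'-\xi)=0,\qquad\text{while}\qquad h^0(W,\xi')\geq4 .
\end{equation}
We reach a contradiction in each of three cases, which cover all pairs $(d,e)$.

\emph{Case 1: $(d,e)=(3,2)$.} The curve has degree $6$, arithmetic genus $4$, and dualizing class $\xi$. Riemann--Roch gives $h^0(\xi')=3+h^0(\xi-\xi')=3$.

\emph{Case 2: $d\leq3$ and $e\geq3$, or $(d,e)=(4,3)$.} Let $\Gamma$ be a general plane section of $W$. By~\eqref{eq:nosection}, some four points of $\psi(\Gamma)$ span $\P^3$. The monodromy group of $\Gamma$ is the full symmetric group~\cite[III.1]{ACGH}, so every four points of $\psi(\Gamma)$ span $\P^3$. Using unions of $d$ planes, we see that $\psi(\Gamma)$ imposes at least $\min(de,3d+1)$ conditions on forms of degree $d$. By Proposition~\ref{pr:veronese}, $\Gamma$ imposes the same number of conditions as $\psi(\Gamma)$. But $\Gamma$ is a plane complete intersection of type $(d,e)$, and it imposes fewer:
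\[
\begin{array}{l|cccc}
 (d,e) & (2,\geq3) & (3,3) & (3,\geq4) & (4,3)\\ \hline
 \text{conditions imposed by }\Gamma & 5 & 8 & 9 & 11\\
 \min(de,3d+1) & \geq6 & 9 & 10 & 12
\end{array}
\]

\emph{Case 3: $d\geq4$ and $e\geq4$.} The forms $f$ for which the proposition holds for all $g$ make up a constructible set, so we may take $f$ very general. Then $\Pic S=\Z\xi$ by the Noether--Lefschetz theorem. Two sections $s_1,s_2$ of $\xi'$ without common zeros define a bundle $E$ of rank two on $S$ by
\[
 0\to E\to\calO_S^2\to\calO_W(\xi')\to0 .
\]
We have $H^0(E)=0$, $c_1(E)=-e\xi$, and $c_2(E)=de$, so that $c_1^2-4c_2=de(e-4)$.

The bundle $E$ is not slope stable. For $e>4$ this follows from Bogomolov's inequality $c_1^2\leq4c_2$ for stable bundles~\cite[Theorem~3.4.1]{HL}. For $e=4$ the Chern classes of $E(2)$ vanish. A stable bundle with this property comes from an irreducible unitary representation of $\pi_1(S)$~\cite{Don}, and $S$ is simply connected.

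So the least $j$ with $H^0(E(j))\neq0$ satisfies $1\leq j\leq e/2$. If $j=1$, there are linear forms $l_1,l_2$, not both zero, with $l_1s_1+l_2s_2=0$ on $W$. Then $(l_1,l_2)$ is the product of $(s_2,-s_1)$ with a non-zero section of $\xi-\xi'$, contrary to~\eqref{eq:nosection}. If $j\geq2$, then by minimality a section of $E(j)$ has a finite zero scheme, of length
\[
 c_2(E(j))=d\bigl(e-j(e-j)\bigr)\leq d(4-e).
\]
This forces $e=4$ and $j=2$, and the section has no zeros. Thus $E$ is an extension of $\calO_S(-2)$ by itself. Then $H^1(E)=0$ and $h^0(\xi')=2$, again contrary to~\eqref{eq:nosection}.
\end{proof}

\subsection{Degree at least three}\label{se:three}
Let $d\geq3$. For $x\in X^\circ$ the point $Mp_f(x)=p_g(x)$ lies on $x$. Each $\eta\in\wedge^3V^*$ defines a section $v\mapsto\eta(\wedge^2x\wedge Mv)$ of $\calU^*(h)$, and this section kills $p_f(x)$. By Lemma~\ref{le:vanish} it is zero. Hence $Mx\subset x$ for all $x\in Y$, that is, $M\in G_Y$. Replacing $g$ by a multiple of $g\circ M$, we may assume that $p_g=p_f$ as maps to $\P^n$.

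Let $z=(x,p)$ be a general point of $Z$. The pullbacks of $f$ and $g$ to $P$ vanish on $Z$, and their derivatives along the fiber of $\pi$ vanish at $z$. The fiber direction and $T_zZ$ span the hyperplane $d\pi^{-1}(T_xX)$ of $T_zP$, so the two differentials are proportional. Moreover $\sigma$ is a submersion at $z$, because $\calZ$ dominates $P$. Thus $dg=\mu\,df$ along $W$. The function $\mu$ is regular on $W$, as $S$ is smooth, and so it is constant.

The form $g-\mu f$ is therefore singular along $W$. Either $W=S$, or $W$ has class $e\xi$ on $S$ with $2e\geq2d-2>d$. In both cases $g-\mu f$ vanishes on $S$, so $g$ is a multiple of $f$. Together with Lemma~\ref{le:group}, this proves Theorem~\ref{thm:main} for $d\geq3$.

\subsection{Quadrics}\label{se:quadrics}
Suppose first that $Y$ is a star. Choose coordinates in which only $z$ is non-zero at its vertex, and write $g=az^2+2zl+q$ with $l,q$ independent of $z$. The envelope is $l^2-aq=0$. Since $F$ has rank $n\geq3$, we have $a\neq0$. The substitutions $z\mapsto\lambda z+l'$ belong to $G_Y$, and completing the square takes $g$ to a multiple of $z^2-F$. So $N=1$.

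Now let $Y$ be neither a star nor a linear congruence. Write $Q,Q'\colon V\to V^*$ for the symmetric maps given by $f,g$. Give $V\oplus V^*$ its standard symplectic form. The graphs $\Lambda,\Lambda'$ of $Q,Q'$ and the spaces $\calL_x=x\oplus x^\perp$ are Lagrangian, and $x$ is tangent to $Q$ exactly when $\calL_x\cap\Lambda\neq0$.

\begin{lemma}\label{le:theta}
There is a symplectic automorphism $\Theta$ of $V\oplus V^*$ with $\Theta\Lambda=\Lambda'$ and $\Theta\calL_x=\calL_x$ for all $x\in Y$.
\end{lemma}

\begin{proof}
Define $\nu_x\colon\calL_x\to V^*$ by $\nu_x(v,\zeta)=\zeta-Qv$, and define $\nu'_x$ in the same way from $Q'$. These maps are the identity on $x^\perp$ and induce $-Q|_x$ and $-Q'|_x$ on the quotients, so both determinants have divisor $X$. For $x\in X^\circ$ and $p=p_f(x)$, the map $\nu_x$ has kernel spanned by $(p,Qp)$ and image $p^\perp$. The same holds for $\nu'_x$ with $Q'$ and $Mp$ in place of $Q$ and $p$. By the division principle,
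\[
 \theta=(\nu')^{-1}\,(M^\tr)^{-1}\,\nu
\]
and its inverse are regular. So $\theta$ is an automorphism of the bundle $\calL$, and it maps $\ker\nu_x$ to $\ker\nu'_x$. Hence $\theta_x(p,Qp)=c\,(Mp,Q'Mp)$, where $c$ is a nowhere vanishing regular function on $Z$, that is, a non-zero constant.

Put $K(v,\zeta)=c\,(Mv,Q'Mv)$. Again by the division principle, $(\theta_x-K)\nu_x^{-1}$ is a regular function of $x$ with values in $\operatorname{Hom}(V^*,V\oplus V^*)$. It is thus a constant $K'$. The linear map
\[
 \Theta_0(v,\zeta)=K(v,\zeta)+K'(\zeta-Qv)
\]
restricts to $\theta_x$ on each $\calL_x$ and maps $\Lambda$ onto $\Lambda'$. As $Y$ is not a star, the $\calL_x$ span $V\oplus V^*$, so $\Theta_0$ is invertible.

The symplectic adjoint $\Theta_0^*$ preserves each $\calL_x$ and maps $\Lambda'$ onto $\Lambda$. Let $R$ be a square root of $\Theta_0^*\Theta_0$ that is a polynomial in $\Theta_0^*\Theta_0$. Then $R$ is self-adjoint and preserves $\Lambda$ and each $\calL_x$. So $\Theta=\Theta_0R^{-1}$ has the required properties.
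\end{proof}

Let $\varepsilon=\diag(1,-1)$, an element of the symplectic Lie algebra of $V\oplus V^*$. Then
\[
 \Theta^{-1}\varepsilon\,\Theta=\begin{pmatrix}J&B_1\\B_2&-J^\tr\end{pmatrix}
\]
with $B_1,B_2$ symmetric. This map preserves each $\calL_x$, so $J\in\calA$, $B_1x^\perp\subset x$, and $B_2x\subset x^\perp$. The quadratic form $B_2$ vanishes on every line of $Y$, so $B_2=0$.

We claim that $B_1=0$ as well. If $B_1$ has rank one or two, it is a product $v_1v_2$ of non-zero vectors, viewed as a quadratic form on $V^*$. It vanishes on each $x^\perp$, so each $x$ contains $v_1$ or $v_2$, and $Y$ is a star. Suppose that its image $U$ has dimension at least three. Then $B_1$ induces a nondegenerate form on $U$, in which the orthogonal complement of $x\cap U$ is $B_1x^\perp\subset x\cap U$. This forces $x\subset U$ for all $x$. Hence $U=V$, $\dim V=4$, and every line of $Y$ lies on a quadric surface. This is impossible, which proves the claim.

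Thus $\Theta^{-1}\varepsilon\Theta=\diag(J,-J^\tr)$, where $J\in\calA$ and $J^2=1$. If two companions, with maps $\Theta_1$ and $\Theta_2$, give the same $J$, then $\Theta_2\Theta_1^{-1}$ commutes with $\varepsilon$. It is then $\diag(A,(A^\tr)^{-1})$ with $A\in\calA$, so the two companions lie in one orbit. Therefore $N$ is at most the number of possible $J$. Besides $J=1$, there are two possibilities.

\emph{The case $J=-1$.} Here $\Theta$ restricts to an isomorphism $\omega\colon V\to V^*$ with $\omega x=x^\perp$ for all $x\in Y$. So $n=3$, and $\omega$ is skew-symmetric because the lines cover $\P^3$. This is case (c), where $\calA=\C$ by Lemma~\ref{le:group}, and so $N\leq2$.

Conversely, in case (c) the quadric $Q^\dagger=\omega^\tr Q^{-1}\omega$ is a companion of $Q$. Indeed, each of $Q|_x$ and $Q^{-1}|_{x^\perp}$ is degenerate exactly when $Qx\cap x^\perp\neq0$. If $\omega=e_1^*\wedge e_2^*+e_3^*\wedge e_4^*$ and $Q=\diag(q_1,q_2,q_3,q_4)$, then $Q^\dagger$ is proportional to $Q$ only when $q_1q_2=q_3q_4$. So the two quadrics differ for general $Q$, and $N=2$.

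\emph{The case $J\neq\pm1$.} By Lemma~\ref{le:group}, $Y$ consists of the transversals to the eigenspaces $V_+,V_-$ of $J$, and the only involutions in $\calA$ are $\pm1$ and $\pm J$. The space $\Theta^{-1}V=V_+\oplus V_-^*$ meets $\calL_x$ in dimension $1+(\dim V_--1)$. This must equal $\dim(V\cap\calL_x)=2$, so $\P(V_-)$ is a line. As $Y$ is not a linear congruence, we are in case (d). There $-J$ and $-1$ cannot occur, so $N\leq2$.

Conversely, in case (d) we may choose coordinates $u_0,u_1$ on the line and $v$ on the $\P^{n-2}$ so that $f=u_0u_1+2(u_0b_0(v)+u_1b_1(v))+c(v)$. The quadric
\[
 u_0u_1+2(u_0b_0-u_1b_1)+(c-4b_0b_1)
\]
has the same envelope $(u_0b_0+u_1b_1)^2=u_0u_1c$. The group $G_Y$ only rescales the three summands. So this quadric lies in a second orbit, whose closure is again a conic, and $N=2$.

This proves Theorem~\ref{thm:main} except in cases (a) and (b).

\section{Linear congruences}\label{se:linear}

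\subsection{Two skew lines}
We prove Theorem~\ref{thm:all}. Let $u=(u_0,u_1)$ and $v=(v_0,v_1)$ be coordinates on $\ell_1$ and $\ell_2$. A quadric is a triple $(a,b,c)$, standing for $a(u)+2b(u,v)+c(v)$ with $b$ bilinear. Its envelope is defined by
\[
 F=b^2-ac ,
\]
and its orbit consists of the triples $(s^2a,\,st\,b,\,t^2c)$. By unique factorization, $F=0$ exactly for double planes and for the triples $(a,0,0)$ and $(0,0,c)$. These form a set of dimension three. The first assertion of Theorem~\ref{thm:all} follows from the definitions, so it remains to compute $\calQ(C)$.

\emph{Bidegree $(2,2)$.} Let $F=F_0u_0^2+F_1u_0u_1+F_2u_1^2$ be an irreducible equation for $C$, where the $F_i$ are quadratic in $v$. Let $\Delta(u)$ be its discriminant with respect to $v$. Since $F(u,\cdot)$ is non-zero for every point $u$, the curve $C$ is a finite double cover of $\ell_1$, locally given by $w^2=\Delta$. The quartic $\Delta$ is not a square. So its roots have multiplicities $(1,1,1,1)$, $(2,1,1)$, or $(3,1)$, and $C$ is respectively smooth, nodal, or cuspidal.

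The orbits correspond to the solutions of $b^2-ac=F$, taken up to $(a,b,c)\mapsto(\lambda a,\pm b,c/\lambda)$. Irreducibility forces $a,b,c\neq0$, so each orbit closure is a smooth conic. Fix $a$ and write $b=b_0u_0+b_1u_1$. We must count the $b$, up to sign, for which $a$ divides $b^2-F$. After a change of coordinates there are two cases.

If $a=u_0u_1$, the conditions are $b_0^2=F_0$ and $b_1^2=F_2$. They can be solved exactly when $a$ divides $\Delta$, and then there are two solutions up to sign.

If $a=u_0^2$, the conditions are $b_1^2=F_2$ and $2b_0b_1=F_1$. The first can be solved exactly when $u_0$ divides $\Delta$, and we may then assume that $F_2=v_1^2$. The coefficient of $u_0u_1^3$ in $\Delta$ is now $-4F_1(1,0)$, which vanishes exactly when $v_1$ divides $F_1$. So there is a solution exactly when $a$ divides $\Delta$, and it is unique up to sign.

Thus each pair of distinct roots of $\Delta$ contributes two conics, and each multiple root contributes one. The totals are $2\cdot6=12$, \ $2\cdot3+1=7$, and $2\cdot1+1=3$. In particular every smooth $(2,2)$-curve is an envelope, so a general quadric has a smooth envelope. This gives case (a) of Theorem~\ref{thm:main}.

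\emph{Bidegree $(2,1)$.} In suitable coordinates, $C$ is the graph of $v=(u_0^2,u_1^2)$. Restriction to $C$ identifies bilinear forms with cubic forms in $u$, and the condition is
\[
 (b|_C)^2=a(u)\,c(u_0^2,u_1^2).
\]
If $a=0$ or $c=0$, then $b=0$ and $F=0$. If $c=m^2\neq0$, then $a=l^2$ and $b=\pm lm$, so again $F=0$. Otherwise $c$ has two distinct roots. Each root with $v_0v_1\neq0$ gives two simple roots of $c(u_0^2,u_1^2)$, and these must be roots of $a$. So there is at most one such root. If there is one, then for $i=0$ or $i=1$,
\[
 (a,b,c)=\bigl(s^2\,m(u_0^2,u_1^2),\ st\,u_i\,m(v),\ t^2\,v_i\,m(v)\bigr)
\]
with $m$ a linear form. These are two copies of $\P^1\times\P^1$ embedded by $\calO(1,2)$, which are quartic scrolls. If there is none, then
\[
 (a,b,c)=\bigl((l_0u_0+l_1u_1)^2,\ t\,(l_0u_1v_0+l_1u_0v_1),\ t^2v_0v_1\bigr),
\]
which is a Veronese surface with coordinates $[l_0,l_1,t]$. At a general point of each of these three surfaces $c$ is not a square and $a\neq0$, so $F\neq0$.

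\emph{Bidegree $(1,1)$.} Take $C$ to be the diagonal $u=v$. The map $(a,b,c)\mapsto(a,b|_C,c)$, onto triples of binary quadratic forms, is the linear projection from the quadric swept out by the lines of $C$. Suppose that $(b|_C)^2=ac$. If $a$ and $c$ are both squares, the triple is $(l^2,lm,m^2)$. Otherwise one of them has distinct roots and so divides $b|_C$, and the triple is $(s^2q,stq,t^2q)$. Hence $\calQ(C)$ consists of the cones over $v_2(\P^3)$ and over $\P^2\times\P^1$ embedded by $\calO(1,2)$. Their degrees are $8$ and $6$.

\emph{Bidegree $(1,0)$.} Here $C$ is the pencil of lines joining a point $u\in\ell_1$ to $\ell_2$. Let $\Pi$ be its plane. The condition is $b(u,\cdot)^2=a(u)c$. If $a(u)=0$, then $b(u,\cdot)=0$, and these three linear equations define a $\P^6$. If $a(u)\neq0$, the condition says that the quadric restricts to a square on $\Pi$. This gives the cone over a Veronese surface whose vertex is the $\P^3$ of quadrics containing $\Pi$. The proof of Theorem~\ref{thm:all} is complete.

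\subsection{The parabolic congruence}
Here $V=\C^2\oplus\C^2$ and $A(u,v)=(0,u)$. The group $G_Y$ consists of the maps $(u,v)\mapsto(u,v+su)$. The envelope of a quadratic form $g$ is defined by its Gram determinant on the vectors $(u,v)$ and $(0,u)$. Put $\gamma(v)=g(0,v)$. The part of the Gram determinant that is quadratic in $v$ is $\det\gamma\cdot\det(u,v)^2$. If $\det\gamma\neq0$, we can write uniquely $g=\gamma(v+Lu)+\alpha(u)$ with $L$ a $2\times2$ matrix. The Gram determinant is then
\[
 \det\gamma\cdot\det(u,v+Lu)^2+\alpha(u)\gamma(u).
\]

The substitution $v\mapsto v-Lu$ commutes with $A$. So we may assume that the Gram determinant of the general form $f$ is $\det(u,v)^2+\Delta(u)$, where $\Delta$ is a quartic with distinct roots. A form $g$ has this Gram determinant exactly when
\[
 \det\gamma=1,\qquad \det(u,Lu)\equiv0,\qquad \alpha\gamma=\Delta .
\]
The second condition says that $L$ is a scalar $s$. There are six choices of $\gamma$ up to sign, one for each pair of roots of $\Delta$, and changing the sign replaces $g$ by $-g$. Each choice gives one orbit $\{\gamma(v+su)+\alpha(u):s\in\C\}$, whose closure is a conic. Thus $N=6$, which completes the proof of Theorem~\ref{thm:main}.

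\section{Transversals to $k$ subspaces and tangents to two hypersurfaces}\label{se:planes}

Let $V=V_1\oplus\dots\oplus V_k$ with $k\geq2$ and $n_i=\dim V_i\geq2$. The $(k{-}1)$-planes $x=\langle x_1,\dotsc,x_k\rangle$ with $x_i\in V_i$ form the family $Y=\prod_i\P(V_i)$. For a form $f$ of degree $d\geq2$, put $f_x(t)=f(\sum t_ix_i)$. The plane $x$ is tangent to $\{f=0\}$ when
\[
 F_f(x)=\Disc(f_x)=\Res(\partial_1f_x,\dotsc,\partial_kf_x)
\]
vanishes; see~\cite[Chapter~13]{GKZ}. This multihomogeneous polynomial defines the envelope $X$, and companions are defined as before. The torus $T=(\C^*)^k$, scaling the summands $V_i$, preserves each plane of $Y$.

\begin{thm}\label{thm:planes}
Let $S$ be a hypersurface of degree $d\geq2$, and suppose that exactly $r$ of the subspaces $\P(V_i)$ are lines.
\begin{enumerate}
\item If the envelope of $S$ is a reduced and irreducible divisor, then the companions of $S$ form finitely many $T$-orbits, each of dimension $k-1$.
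\item If $n\geq4$ and $S$ is general, then the closure of the set of companions consists of $N$ Veronese varieties $v_d(\P^{k-1})$, where $N=2^r$ for $d=2$ and $N=1$ for $d\geq3$.
\end{enumerate}
\end{thm}

Suppose that $F=F_f$ is irreducible and $F_g=F$. As in Section~\ref{se:tangent}, for $x\in X^\circ$ the differential of $\Disc$ at $g_x$ is evaluation at a vector $t\in\C^k$, which is the singular point of $g_x$. Equation~\eqref{eq:diff} holds with $p_g(x)=\sum t_ix_i$, and we define $W_g$ as before.

\begin{lemma}\label{le:res}
No non-zero form of degree less than $d$ vanishes on $W_g$.
\end{lemma}

\begin{proof}
It is enough to exclude a form $q\neq0$ of degree $d-1$. For $l_i\in V_i^*$, consider
\[
 \Res\bigl(\partial_1g_x+l_1(x_1)q_x,\ \dotsc,\ \partial_kg_x+l_k(x_k)q_x\bigr).
\]
As a polynomial in $x$ it has the same multidegree as $F$ and vanishes on $X$. So it equals $cF$ for a constant $c$. Choose $x,x'\notin X$ with $q_x\neq0$ and with $x_i,x_i'$ independent for every $i$. Choose $t$ with $q_x(t)\neq0$. We can pick the $l_i$ so that $l_i(x_i)=-\partial_ig_x(t)/q_x(t)$ and $l_i(x_i')=0$. Evaluation at $x$ gives $c=0$, while evaluation at $x'$ gives $c=1$.
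\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planes}(1)]
Let $R_i^g(x)$ be the partial derivative of $\Disc$ with respect to the coefficient of $t_i^d$, evaluated at $g_x$. It is a polynomial whose multidegree does not depend on $g$. On $X^\circ$, with $p=p_g(x)$ and $w\in V_i$, the definition of $t$ and the chain rule give
\begin{equation}\label{eq:chain}
 R_i^g=t_i^d,\qquad \partial_wF=t_i\,dg_p(w).
\end{equation}
Fix $w\in V_i$ with $\partial_wF\neq0$. This derivative does not vanish identically on $X$, so neither does $t_i$. By~\eqref{eq:chain}, every $t_j$ is integral over the local rings of $X$, and hence so is $dg_p(w)$. On the normalization of $X$ we therefore have
\[
 0\ \leq\ \operatorname{div}R_i^g\ \leq\ d\cdot\operatorname{div}\partial_wF .
\]
Thus each $R_i^g|_X$ has finitely many possible values up to scalars.

Suppose that $g$ and $g'$ give the same values for all $i$, and let $t,t'$ be their singular vectors. The rational functions $t_i'/t_j'$ and $t_i/t_j$ differ by constant factors. After moving $g'$ by $T$ and rescaling it, we may take $t'=\mu t$ with $\mu$ constant. By~\eqref{eq:chain}, all partial derivatives of $g-\mu^dg'$ vanish on $W_g$. So $g=\mu^dg'$ by Lemma~\ref{le:res}, and there are finitely many orbits.

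An element of $T$ that fixes $\{g=0\}$ also fixes each point $p_g(x)$. Since no $t_i$ vanishes identically, that element is a scalar. So every orbit has dimension $k-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planes}(2)]
Write $p=\sum p_i$ with $p_i\in V_i$. Let $W\subset\P^n$ be the scheme defined by the $k$ forms $E_i(p)=df_p(p_i)$ of degree $d$. Let $\Omega_I$ be the stratum where $p_i\neq0$ exactly for $i\in I$, and let $\Omega$ be the open stratum. At a point of $\Omega_I$, the equations $E_i=0$ for $i\in I$ are independent conditions on $f$, and the others hold automatically. So for general $f$ they cut $\Omega_I$ transversally, in dimension
\[
 n-k-\sum_{j\notin I}(n_j-1).
\]
Hence $W$ is a complete intersection of dimension $n-k\geq2$, in which $W\cap\Omega$ is smooth and dense.

A stratum of codimension one in $W$ omits a single index $j$. Along it, $dE_j(w)=df_p(w_j)$. This covector vanishes on the tangent space of $\Omega_I$. It is non-zero outside a subset of smaller dimension, since $df_p|_{V_j}=0$ imposes further independent conditions on $f$. So $W$ is smooth in codimension one. Being a connected complete intersection, it is normal and irreducible.

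Define $P$, $Z$, and $\calZ$ as in Sections~\ref{se:families} and~\ref{se:tangent}. Since $\calZ$ is irreducible, the part of $Z$ over $\Omega$ is dense in $Z$, and this part is isomorphic to $W\cap\Omega$. So $Z$ and $X$ are irreducible and $W=W_f$. Also $X$ is reduced, as in Lemma~\ref{le:general}.

The proof of Proposition~\ref{pr:veronese} applies without change. A complete intersection of dimension at least two is linearly normal and has $H^1(W,\Z/d)=0$~\cite[\S5.2]{Di}. Hence $p_g=Mp_f$ for a linear map $M$, which is invertible by Lemma~\ref{le:res}.

Let $d\geq3$. Since $Mp_f(x)\in x$, the quadratic forms $(Mp)_i\wedge p_i$ vanish on $W$. By Lemma~\ref{le:res} they vanish identically, and as $n_i\geq2$ this means that $M\in T$. So we may assume that $p_g=p_f$. As in Section~\ref{se:three}, we get $dg=\mu\,df$ along $W$ with $\mu$ constant. Lemma~\ref{le:res} gives $g=\mu f$, so there is one orbit.

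Let $d=2$. The spaces $x$ cover $V$ and the spaces $x^\perp$ cover $V^*$. So the proof of Lemma~\ref{le:theta} applies, and $B_1=B_2=0$ in the argument that follows it. An automorphism of $V$ preserving every $x$ lies in $T$. Hence $J$ is $-1$ on the $V_i$ with $i$ in some set $I$, and $1$ on the others. Comparing the dimensions of $V\cap\calL_x$ and $\Theta^{-1}V\cap\calL_x$ gives
\[
 k=(k-|I|)+\sum_{i\in I}(n_i-1).
\]
So $n_i=2$ for all $i\in I$, and there are at most $2^r$ orbits.

To construct them, we use a form of the classical principal pivot transform. Whenever $n_i=2$, choose a skew-symmetric isomorphism $\omega_i\colon V_i\to V_i^*$. For a set $I$ of such indices, let $\Theta_I$ act by $(v,\zeta)\mapsto(\omega_i^{-1}\zeta,\omega_iv)$ on $V_i\oplus V_i^*$ for $i\in I$, and trivially on the other summands. It is symplectic and preserves every $\calL_x$. Since $\Lambda$ is a general Lagrangian, so is $\Theta_I\Lambda$, which is therefore the graph of a companion $Q_I$. The contact points of $Q_I$ are $M_Ip$ for $p\in W$, where
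\[
 (M_Ip)_i=\omega_i^{-1}(Qp)_i\quad(i\in I),\qquad (M_Ip)_i=p_i\quad(i\notin I).
\]
Suppose that $Q_I$ and $Q_{I'}$ lie in one orbit. Since $W$ is irreducible and spans $\P^n$, we get $M_I\in T\cdot M_{I'}$. If $i$ lies in exactly one of $I$ and $I'$, then $(Qp)_i$ depends only on $p_i$, which is false for general $Q$. So there are exactly $2^r$ orbits.

Finally, all multihomogeneous parts of the general forms $f$ and $Q_I$ are non-zero. The torus scales these parts by the monomials of degree $d$ in $k$ variables, so each orbit closure is a copy of $v_d(\P^{k-1})$.
\end{proof}

\end{document}
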